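# Exact thresholds for the thin set theorem: traces, weak König's lemma and hyperimmunity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cholak and Patey determined which sets can be encoded by the thin set theorem $\mathsf{RT}^n_{<\infty,\ell}$. Their thresholds are $2^{n-1}$ and the Catalan number $d_n$. We extend their trichotomy from single sets to constant-bound traces of arbitrary sets of strings, with the same thresholds. In particular, $d_n$ colors suffice to avoid PA degrees and random reals. We also show that $p$ such obstructions, or $p$ hyperimmunities, can be handled simultaneously with $p^nd_n$ colors, and that this number is optimal for hyperimmunities. Consequently $\mathsf{RT}^{n+1}_{<\infty,\ell}$ implies weak König's lemma if and only if $\ell<d_n$, and implies Ramsey's theorem for pairs if and only if $\ell<2^nd_n$.

## 1. Introduction

All colorings have finite range. The statement $\mathsf{RT}^n_{k,\ell}$ says that every $f:[\omega]^n\to k$ has a *solution*, that is, an infinite $H$ with $|f[H]^n|\le \ell$. The statement $\mathsf{RT}^n_{<\infty,\ell}$ asserts this for all $k$. The Catalan numbers are given by $d_0=1$ and $d_{n+1}=\sum_{i\le n}d_id_{n-i}$.

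### Previous results

**Theorem (Cholak–Patey [4]).** *Let $n,\ell\ge1$. Some instance of $\mathsf{RT}^n_{<\infty,\ell}$ has only solutions that compute $A$ if and only if $A$ is hyperarithmetic (when $\ell<2^{n-1}$), arithmetic (when $2^{n-1}\le\ell<d_n$), or computable (when $\ell\ge d_n$).*

This sharpened bounds of Wang [18] and Dorais et al. [6]. Patey [16] used it to characterize cone avoidance for all Ramsey-like problems. Downey et al. [7] showed that cone avoidance is equivalent to preserving one hyperimmunity. For stronger forms of avoidance, the best results I know are these.

* Liu [9, 10] proved that arbitrary colorings of singletons have homogeneous sets avoiding PA degrees and constant-bound enumerations of closed sets. Hence $\mathsf{RT}^2_2$ implies neither $\mathsf{WKL}_0$ nor $\mathsf{WWKL}_0$.
* Patey [13, 14, 15] proved that, for $\ell$ *sufficiently large*, $\mathsf{RT}^n_{<\infty,\ell}$ implies neither $\mathsf{WKL}_0$ nor $\mathsf{RT}^2_2$, and preserves a given finite number of hyperimmunities. His bounds are exact for computable colorings of pairs. See also Liu and Patey [11].
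* In the other direction, $\mathsf{RT}^3_{4,3}$ implies $\mathsf{RT}^2_2$ [6].
* Monin and Patey [12] proved that if every infinite homogeneous set for some coloring computes a member of a compact set $C$, then $C$ has a nonempty $\Sigma^1_1$ subset.

### New results

A *trace* of $R\subseteq 2^{<\omega}$ is a sequence of sets $D_m\subseteq\{0,1\}^m$, given by canonical indices, such that $D_m\cap R\ne\emptyset$ for all $m$ and $\sup_m|D_m|<\infty$. For trees this is Liu's constant-bound enumeration. No effectiveness is required of $R$. There are three standard examples.

* **(E1)** If $R$ is the set of initial segments of $A$, computing a trace is equivalent to computing $A$. Indeed, $A$ is one of the finitely many paths through the tree $\{\sigma:\forall m\le|\sigma|\ (\sigma{\restriction}m\in D_m)\}$.
* **(E2)** If $R=\{\sigma:\forall e<|\sigma|\ \sigma(e)\ne\varphi_e(e)\}$, computing a trace is equivalent to having PA degree. Given a trace, let $c=\limsup_m|D_m\setminus R|$. Search for large $m$ such that $c$ members of $D_m$ are enumerated out of $R$. The remaining members lie in $R$, so we compute arbitrarily long strings in $R$.
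* **(E3)** If $R$ consists of the strings $\sigma$ of prefix-free complexity at least $|\sigma|/2$, then $R$ has no computable trace, and every Martin-Löf random computes one.

By (E1), our first theorem contains the Cholak–Patey theorem.

**Theorem A.** *Let $R\subseteq2^{<\omega}$ and $n,\ell\geq 1$. Some instance of $\mathsf{RT}^n_{<\infty,\ell}$ has only solutions that compute a trace of $R$ if and only if $R$ has a trace that is*

1. *hyperarithmetic, when $\ell<2^{n-1}$;*
2. *arithmetic, when $2^{n-1}\le\ell<d_n$;*
3. *computable, when $\ell\ge d_n$.*

A *target* is either a set $R\subseteq2^{<\omega}$ or a function $\mu:\omega\to\omega$. An oracle *hits* $R$ if it computes a trace of $R$. It *hits* $\mu$ if it computes a function dominating $\mu$. Once a list of targets is fixed, an oracle is *weak* if it hits none of them.

**Theorem B.** *Fix $p\ge1$ targets, a weak set $Z$, an infinite $X\le_TZ$, and $n\ge0$.*

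1. *For every coloring $f$ of $[\omega]^n$, of any complexity, there is an infinite $G\subseteq X$ such that $|f[G]^n|\le p^nd_n$ and $Z\oplus G$ is weak.*
2. *For every nonempty $\Pi^0_1(Z)$ class $Q$ of $k$-colorings of $[\omega]^{n+1}$, there are $f\in Q$ and an infinite $G\subseteq X$ such that $|f[G]^{n+1}|\le p^nd_n$ and $Z\oplus G$ is weak.*

*For all $p,n\ge1$ both bounds are optimal. This is witnessed by $Z=\emptyset$, by $p$ hyperimmune functions, and in (2) by a single computable coloring.*

**Theorem C.** *Let $n,\ell\ge1$ and $p\ge2$. Over $\mathsf{RCA}_0$, the statement $\mathsf{RT}^{n+1}_{<\infty,\ell}$*

1. *implies $\mathsf{WWKL}_0$ if and only if it implies $\mathsf{WKL}_0$, if and only if $\ell<d_n$;*
2. *implies $\mathsf{RT}^2_{p,p-1}$ if and only if $\ell<p^nd_n$.*

*All non-implications are witnessed by $\omega$-models.*

For example, $\mathsf{RT}^3_{<\infty,2}$ does not imply $\mathsf{WWKL}_0$. Also, $\mathsf{RT}^3_{<\infty,7}$ implies $\mathsf{RT}^2_2$, while $\mathsf{RT}^3_{<\infty,8}$ does not.

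A *Ramsey-like problem* [16] is given by $n$, $k$ and a set of forbidden patterns, each a $k$-coloring of the $n$-subsets of a finite linear order. A solution to $f:[\omega]^n\to k$ is an infinite set on no finite subset of which $f$ induces a forbidden pattern. The problem has *cone avoidance* if, whenever $A\not\le_TZ$, every $Z$-computable instance has a solution $H$ with $A\not\le_TZ\oplus H$. It has *strong* cone avoidance if this holds for all instances.

**Theorem D.** *Suppose a Ramsey-like problem has cone avoidance, and $Z$ computes no trace of $R$. Then every $Z$-computable instance has a solution $H$ such that $Z\oplus H$ computes no trace of $R$. If the problem has strong cone avoidance, the same holds for all instances.*

Thus, for Ramsey-like problems, cone avoidance implies PA avoidance.

To my knowledge, Theorem D is new, and so are Theorems A–C for $n\ge2$. The exceptions are the "if" directions of A and C(1), which follow from [4], and the special cases listed above.

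### Method

The proof in [4] draws its reservoirs from a Scott set, which is impossible if one wants to avoid PA degrees. We instead prove B(2) first, by induction on the exponent, and deduce B(1).

Keeping a $\Pi^0_1$ class in a forcing condition and taking products of its members is Liu's idea [9, 10]. Treating $\Pi^0_1$ classes of instances as a separate step appears in [5]. The forcing questions descend from Seetapun [17] and Wang [18], and the count in Section 3 is that of [4] when $p=1$. The new ingredients are the filters of Section 2, the splitting and product argument of Section 4, and the labelled trees of Section 6.

## 2. Frames and large families

In Sections 2–5, fix $p$ targets, indexed by $a<p$. We write $E<F$ if every element of $E$ is below every element of $F$. For finite $F$, the notation $\Phi^F(m){\downarrow}$ means that the computation halts with all queries at most $\max F$ (with no queries if $F=\emptyset$). Convergence is therefore preserved by end-extension.

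We treat both kinds of target together. For $b\ge1$ and $m\in\omega$, define a set $R_m$ and a finite nonempty family $\mathcal D^b_m$ of *containers*:

* for a target $R$, let $R_m=R\cap\{0,1\}^m$ and $\mathcal D^b_m=\{\Delta\subseteq\{0,1\}^m:|\Delta|\le b\}$;
* for a target $\mu$, let $R_m=[\mu(m),\infty)$ and $\mathcal D^b_m=\{\omega\}$.

A *$(b,m)$-guess* is a finite subset of a member of $\mathcal D^b_m$. It is *wrong* if it is disjoint from $R_m$. An oracle hits the target exactly when, for some $b$, it computes a sequence whose $m$th term is a $(b,m)$-guess that is not wrong. Being a guess is decidable. The union of a $(b,m)$-guess and a $(b',m)$-guess is a $(b+b',m)$-guess.

A *frame* is a pair $(\mathcal N,\mathcal U)$ such that:

* $\mathcal N$ is a countable Turing ideal of weak sets;
* $\mathcal U\subseteq\mathcal N$ is a family of infinite sets that contains the cofinite sets and is closed under finite intersections.

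A *class* will mean a set of colorings $[\omega]^s\to k$, for fixed $s$ and $k$, that is $\Pi^0_1$ in some member of $\mathcal N$. The frame is *$(s,\ell)$-thin* if, for every nonempty class $Q$ of colorings of $[\omega]^s$, there are $f\in Q$ and $X\in\mathcal U$ with $|f[X]^s|\le\ell$.

Fix a frame. A *requirement* is a triple $(a,b,\Phi)$, where $\Phi$ is a Turing functional with a parameter in $\mathcal N$ whose outputs at $m$ are $(b,m)$-guesses for target $a$. There are countably many requirements. A set $G$ *meets* the requirement if some $\Phi^G(m)$ diverges or is wrong. If $G$ meets all requirements, then $G$ is *$\mathcal N$-weak*, meaning that $Z\oplus G$ is weak for every $Z\in\mathcal N$.

A *test* for target $a$ is a set $\Gamma$ of triples $(E,m,D)$ that is c.e. in a member of $\mathcal N$. Here $E$ is a finite set and $D$ is a $(b,m)$-guess, with $b$ depending only on $\Gamma$.

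* $\Gamma$ is *total* if, for all $m$ and all $X\in\mathcal U$, there is $(E,m,D)\in\Gamma$ with $E\subseteq X$.
* $E$ is an *error* of $\Gamma$ if $(E,m,D)\in\Gamma$ for some $m$ and some wrong $D$.

A family of finite sets is *hereditary* if it is closed under subsets. It is *$a$-large* if it contains an error of every total test for target $a$. Large families have nonempty members, because the set of all triples $(\{y\},m,\emptyset)$ is a total test.

For $g:[\omega]^s\to k$ and $K\subseteq k$, put
$$\mathcal H(g,K)=\{E\text{ finite}:g[E]^s\subseteq K\}.$$

**Lemma 2.1.** *For each $a<p$ there is a filter $\mathbb F_a$ in the lattice of hereditary families such that:*

1. *every member of $\mathbb F_a$ is $a$-large;*
2. *$[X]^{<\omega}\in\mathbb F_a$ for every $X\in\mathcal U$;*
3. *if the frame is $(s,\ell)$-thin, then for every $g:[\omega]^s\to k$, of any complexity, there is $K$ with $|K|\le\ell$ and $\mathcal H(g,K)\in\mathbb F_a$.*

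*Proof.* Let $X\in\mathcal U$ and let $\Gamma$ be total. For each $m$, search for $(E_m,m,D_m)\in\Gamma$ with $E_m\subseteq X$. The sequence $(D_m)$ is computable from a weak set, so some $D_m$ is wrong. Thus $[X]^{<\omega}$ is large. By Zorn's lemma, take a filter $\mathbb F_a$ maximal subject to (1) and (2).

Suppose (3) fails for $g$. Let $K$ range over the subsets of $k$ of size at most $\ell$. By maximality and closure under finite intersections, there is $\mathcal H\in\mathbb F_a$ such that no $\mathcal H\cap\mathcal H(g,K)$ is large. For each $K$, choose a total test $\Gamma_K$, with bound $b_K$, that has no error in $\mathcal H\cap\mathcal H(g,K)$.

Define a test $\Gamma$ with bound $\sum_Kb_K$. For a finite $E$ and a guess $D$, put $(E,m,D)\in\Gamma$ if, for every $u:[E]^s\to k$, there are $K$ and $(E',m,D')\in\Gamma_K$ with
$$E'\subseteq E,\qquad u[E']^s\subseteq K,\qquad D'\subseteq D.$$
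Taking $u=g{\restriction}[E]^s$ shows that $\Gamma$ has no error in $\mathcal H$. So $\Gamma$ is not total. Fix $m$ and $X\in\mathcal U$ witnessing this.

For $\vec\Delta=(\Delta_K)_K\in\prod_K\mathcal D^{b_K}_m$, let $Q_{\vec\Delta}$ be the class of all $u:[\omega]^s\to k$ for which there are no $K$ and $(E',m,D')\in\Gamma_K$ with
$$E'\subseteq X,\qquad u[E']^s\subseteq K,\qquad D'\subseteq\Delta_K.$$
If $Q_{\vec\Delta}$ were empty, finitely many triples would witness this, by compactness. The unions of their first and third coordinates would give $(E,m,D)\in\Gamma$ with $E\subseteq X$. So $Q_{\vec\Delta}\ne\emptyset$.

By thinness, choose $u_{\vec\Delta}\in Q_{\vec\Delta}$ taking at most $\ell$ colors on some member of $\mathcal U$. There are finitely many $\vec\Delta$, so one set $Y\in\mathcal U$ with $Y\subseteq X$ works for all of them.

For each $K$, totality gives $(E_K,m,D_K)\in\Gamma_K$ with $E_K\subseteq Y$. Choose containers $\Delta_K\supseteq D_K$ in $\mathcal D^{b_K}_m$. For this $\vec\Delta$ and for $K=u_{\vec\Delta}[Y]^s$, the triple $(E_K,m,D_K)$ contradicts $u_{\vec\Delta}\in Q_{\vec\Delta}$. ∎

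## 3. Arbitrary colorings

**Proposition 3.1.** *Let $n\ge0$, and suppose the frame is $(s,\ell_s)$-thin for $1\le s\le n$. Define*
$$L_0=1,\qquad L_t=p\sum_{s=1}^t\ell_sL_{t-s}.$$
*For every coloring $f$ of $[\omega]^n$ and every $X\in\mathcal U$, there is an infinite $\mathcal N$-weak $G\subseteq X$ with $|f[G]^n|\le L_n$. Moreover, $G$ is almost contained in every member of $\mathcal U$.*

*Proof.* We first prove the following by induction on $t\le n$.

*Claim.* For each coloring $f$ of $[\omega]^t$ there are a set $K_f$ of at most $L_t$ colors, and families $\mathcal H^f_a(F)\in\mathbb F_a$ for $a<p$ and finite $F$, with the following property. If $E_0<E_1<\cdots$ are nonempty and each $E_j$ lies in $\mathcal H^f_{a_j}(\bigcup_{i<j}E_i)$ for some $a_j<p$, then $f[\bigcup_jE_j]^t\subseteq K_f$.

The case $t=0$ is trivial. Let $t\ge1$. For $a<p$, $1\le s\le t$ and $\sigma\in[\omega]^{t-s}$, apply Lemma 2.1(3) to the coloring $\tau\mapsto f(\sigma\cup\tau)$, defined arbitrarily when $\tau$ is not above $\sigma$. This gives a set $f_{a,s}(\sigma)$ of at most $\ell_s$ colors such that
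$$\{E: f(\sigma\cup\tau)\in f_{a,s}(\sigma)\text{ for all }\tau\in[E]^s\text{ with }\sigma<\tau\}\in\mathbb F_a.\tag{1}$$
Each $f_{a,s}$ is a coloring of $[\omega]^{t-s}$, so the induction hypothesis applies to it.

Let $K_f$ be the union of all sets belonging to some $K_{f_{a,s}}$. Then $|K_f|\le L_t$. Let $\mathcal H^f_a(F)$ be the intersection of the families (1), over all $s$ and all $\sigma\in[F]^{t-s}$, and of the families $\mathcal H_a^{f_{a',s}}(F)$, over all $a'$ and $s$.

Given $\rho\in[\bigcup_jE_j]^t$, let $E_j$ be the last block that it meets. Put $\sigma=\rho\setminus E_j$ and $s=|\rho\cap E_j|$. Then $f(\rho)\in f_{a_j,s}(\sigma)\in K_{f_{a_j,s}}$. This proves the claim.

Now build $G=\bigcup_jE_j$. At stage $j$ we have $F=\bigcup_{i<j}E_i$ and a reservoir $Y\in\mathcal U$, initially $X$. Shrink $Y$ so that it lies above $F$ and inside the $j$th member of $\mathcal U$. Let $(a,b,\Phi)$ be the $j$th requirement, and consider the test
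$$\Gamma=\{(E,m,D):E\neq\emptyset,\ F<E,\ \Phi^{F\cup E}(m){\downarrow}=D\}.$$

If $\Gamma$ is total, let $E_j$ be an error of $\Gamma$ in the large family $\mathcal H^f_a(F)\cap[Y]^{<\omega}$. Otherwise, shrink $Y$ to witness non-totality at some $m$, and let $E_j$ be any nonempty member of $\mathcal H^f_a(F)\cap[Y]^{<\omega}$. In that case $G\setminus F\subseteq Y$, so $\Phi^G(m)$ diverges. Either way, the requirement is met. ∎

## 4. Classes of colorings

**Proposition 4.1.** *Let $s\ge1$, and suppose the frame is $(j,\ell_j)$-thin for $1\le j<s$. Put $\ell=1$ if $s=1$, and otherwise*
$$\ell=p\sum_{j=1}^{s-1}\ell_j\ell_{s-j}.$$
*For every nonempty class $Q_*$ of colorings of $[\omega]^s$ and every $X_*\in\mathcal U$, there are $f\in Q_*$ and an infinite $\mathcal N$-weak $G\subseteq X_*$ with $|f[G]^s|\le\ell$.*

Nothing is assumed about the frame in exponent $s$. The proof occupies the rest of this section.

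### 4.1. Live sets of colors

Let $f$ be a coloring of $[\omega]^s$ and $K$ a set of colors. Let $\operatorname{Ext}(f,K)$ consist of the finite sets $E$ for which there is $Y\in\mathcal U$, with $E<Y$, such that
$$f(\rho)\in K\quad\text{for every }\rho\in[E\cup Y]^s\text{ meeting both }E\text{ and }Y.$$
This family is hereditary. Say that $K$ *suits* $f$ if $|K|\le\ell$ and:

* **(S1)** $\operatorname{Ext}(f,K)\in\mathbb F_a$ for every $a<p$;
* **(S2)** every member of $\mathcal U$ contains some $y$ with $f[\{y\}]^s\subseteq K$.

Condition (S1) is automatic for $s=1$, and (S2) is automatic for $s\ge2$.

Say that $K$ is *live* for a class $Q$ if it suits some member of $Q$. A set that is live for a subclass of $Q$ is live for $Q$. If $K$ suits $f$ and $\pi$ is a map on colors, then $\pi[K]$ suits $\pi\circ f$.

**Lemma 4.2.** *Every nonempty class $Q$ of colorings of $[\omega]^s$ has a live set.*

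*Proof.* If $s=1$, take any $f\in Q$. Some color class of $f$ meets every member of $\mathcal U$, because $\mathcal U$ is closed under finite intersections.

Let $s\ge2$. Go through the finite sets $\sigma$ with $1\le|\sigma|<s$, shrinking $Q$ at each step. The colorings $\tau\mapsto f(\sigma\cup\tau)$, for $f$ in the current class, form a nonempty class of exponent $s-|\sigma|$; we give them a fixed value when $\tau$ is not above $\sigma$. Here we use that computable images of bounded $\Pi^0_1$ classes are $\Pi^0_1$.

By thinness there are $Y_\sigma\in\mathcal U$ above $\sigma$, and a set $K_\sigma$ of at most $\ell_{s-|\sigma|}$ colors, such that some $f$ in the current class satisfies
$$f(\sigma\cup\tau)\in K_\sigma\quad\text{for all }\tau\in[Y_\sigma]^{s-|\sigma|}.\tag{2}$$
Pass to the subclass defined by (2). By compactness, one $f\in Q$ satisfies (2) for all $\sigma$.

For $a<p$ and $1\le j<s$, apply Lemma 2.1(3) to the coloring $\sigma\mapsto K_\sigma$ of $[\omega]^j$. We obtain a collection $\mathcal K_{a,j}$ of at most $\ell_j$ of its values such that
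$$\mathcal H_{a,j}=\{E:K_\sigma\in\mathcal K_{a,j}\text{ for all }\sigma\in[E]^j\}\in\mathbb F_a.$$
Let $K=\bigcup_{a,j}\bigcup\mathcal K_{a,j}$. Then $|K|\le\ell$.

If $E\in\bigcap_j\mathcal H_{a,j}$, then a tail of the intersection of the $Y_\sigma$ with $\sigma\subseteq E$ witnesses $E\in\operatorname{Ext}(f,K)$. So (S1) holds, and $K$ suits $f$. ∎

### 4.2. Conditions

A *condition* consists of a nonempty class $Q$ of colorings of $[\omega]^s$, a set $X\in\mathcal U$, and the following data for each live set $K$ of $Q$:

* a finite *stem* $F_K<X$;
* a family $\mathcal A_K$ of finite sets;
* a *counter* $e_K\in\omega$.

We require that
$$f\in Q,\quad E\in[X]^{<\omega},\quad f[E]^s\subseteq K\quad\Longrightarrow\quad F_K\cup E\in\mathcal A_K.\tag{$*$}$$
In particular $F_K\in\mathcal A_K$. The initial condition has $Q=Q_*$, $X=X_*$, empty stems, zero counters, and
$$\mathcal A_K=\{E\in[X_*]^{<\omega}:\exists f\in Q_*\ |f[E]^s|\le\ell\}.$$

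We now describe how to pass to the next condition. Each live set $K'$ of the new condition will have a *parent* $K$ in the old one, such that $F_{K'}$ end-extends $F_K$ and $\mathcal A_{K'}\subseteq\mathcal A_K$.

### 4.3. Splitting

List the live sets as $K_1,\dots,K_r$. Write $F_i$ for the stem of $K_i$, and let $(a_i,b_i,\Phi_i)$ be requirement number $e_{K_i}$.

For $i=1,\dots,r$ in turn, we try to define a number $m_i$, a set $Y_i\in\mathcal U$, and nonempty classes
$$Q_t\subseteq Q\qquad(t\in\mathcal C_1\times\dots\times\mathcal C_i),$$
where $\mathcal C_i$ is the container family $\mathcal D^{b_i}_{m_i}$ of target $a_i$. Start with $Y_0=X$ and $Q_{\langle\rangle}=Q$.

At round $i$, let $J_i$ be the set of those $t$ of length $i-1$ such that $K_i$ is live for $Q_t$. For $t\in J_i$, choose $f_t\in Q_t$ suited by $K_i$.

Let $\Gamma_i$ consist of the triples $(E,m,D)$, with $D$ a $(b_i,m)$-guess, such that for some $t\in J_i$,
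$$\forall f\in Q_t\ \exists E'\subseteq E\cap X\ \bigl(f[E']^s\subseteq K_i\ \wedge\ \Phi_i^{F_i\cup E'}(m){\downarrow}\subseteq D\bigr).$$
By compactness and the finiteness of $J_i$, this is a test for target $a_i$.

**Case 1: $\Gamma_i$ is total.** By (S1), the family $\bigcap_{t\in J_i}\operatorname{Ext}(f_t,K_i)$ lies in $\mathbb F_{a_i}$, so it contains an error $E$ of $\Gamma_i$. Take the corresponding $t$, and apply the displayed property to $f_t$. We obtain $E'\subseteq E\cap X$ such that $f_t[E']^s\subseteq K_i$ and $\Phi_i^{F_i\cup E'}$ makes a wrong guess.

By heredity, $E'\in\operatorname{Ext}(f_t,K_i)$, say with witness $Y$. Put $X'=X\cap Y$ and
$$Q'=\{f\in Q:f(\rho)\in K_i\text{ for every }\rho\in[E'\cup X']^s\text{ meeting }E'\}.$$
This class contains $f_t$, so $K_i$ is live for it.

Each live set of $Q'$ is its own parent and keeps its data, except that $K_i$ receives the stem $F_i\cup E'$ and its counter increases by one. Property $(*)$ persists: if $f\in Q'$, $E''\subseteq X'$ and $f[E'']^s\subseteq K_i$, then $f[E'\cup E'']^s\subseteq K_i$.

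This is the next condition, and the remaining rounds are abandoned. Call this an *extension step*.

**Case 2: $\Gamma_i$ is not total.** Choose witnesses $m_i$ and $Y_i\in\mathcal U$, with $Y_i\subseteq Y_{i-1}$. For $t\in J_i$ and $\Delta\in\mathcal C_i$, let $Q_{t^\frown\Delta}$ be the class of $f\in Q_t$ for which there is no finite $E'\subseteq Y_i$ with
$$f[E']^s\subseteq K_i\quad\text{and}\quad\Phi_i^{F_i\cup E'}(m_i){\downarrow}\subseteq\Delta.\tag{3}$$
This class is nonempty. Otherwise finitely many sets $E'$ would suffice for all $f\in Q_t$. Their union and the union of their outputs would give $(E,m_i,D)\in\Gamma_i$ with $E\subseteq Y_i$.

For $t\notin J_i$, put $Q_{t^\frown\Delta}=Q_t$. Then go to the next round.

### 4.4. The product step

Suppose Case 2 occurs in all $r$ rounds. Let $T=\mathcal C_1\times\dots\times\mathcal C_r$ and $X'=Y_r$. Let $Q'$ be the class of all product colorings
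$$\rho\longmapsto(g_t(\rho))_{t\in T},\qquad g_t\in Q_t.$$

Let $K'$ be live for $Q'$. Its projection to coordinate $t$ is live for $Q_t$, hence for $Q$. So this projection equals $K_{\chi(t)}$ for some $\chi(t)\in\{1,\dots,r\}$. We claim that there is $i$ with
$$\{t_i:t\in T,\ \chi(t)=i\}=\mathcal C_i.\tag{4}$$
Otherwise, choose for each $i$ some $\Delta_i\in\mathcal C_i$ missing from the left side. The point $t=(\Delta_1,\dots,\Delta_r)$ then gives a contradiction for $i=\chi(t)$.

Fix $i$ satisfying (4), and make $K_i$ the parent of $K'$. Set
$$F_{K'}=F_i,\qquad e_{K'}=e_{K_i}+1,\qquad \mathcal A_{K'}=\{F\in\mathcal A_{K_i}:\Phi_i^F(m_i){\uparrow}\}.$$

To verify $(*)$, let $g=(g_t)_t\in Q'$, and let $E\subseteq X'$ be finite with $g[E]^s\subseteq K'$. Whenever $\chi(t)=i$, we have $g_t[E]^s\subseteq K_i$. There is at least one such $t$, so $F_i\cup E\in\mathcal A_{K_i}$.

Suppose $\Phi_i^{F_i\cup E}(m_i)$ converges. Its output lies inside some $\Delta\in\mathcal C_i$. By (4), choose $t$ with $\chi(t)=i$ and $t_i=\Delta$. Since $K_i$ is live for $Q_t\subseteq Q_{t\restriction(i-1)}$, we have $t{\restriction}(i-1)\in J_i$. But $g_t\in Q_{t\restriction i}$, and this class was defined to exclude (3). This contradiction proves $(*)$.

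Thus in a product step the counter increases for *every* live set of the new condition.

### 4.5. The generic set

Iterate the construction. By Lemma 4.2, the live sets of the successive conditions form an infinite, finitely branching forest with finitely many roots.

There is a path along which the counters tend to infinity. If there are infinitely many product steps, any infinite path will do. Otherwise, all steps from some point on are extension steps. From that point on, the finite collection of live sets can only shrink. Some live set is then acted on infinitely often, and we follow it.

Let $G$ be the union of the stems along the path. Each requirement $(a,b,\Phi)$ is treated on the path. Either some stem makes a wrong guess, or there is $m$ such that $\Phi^F(m){\uparrow}$ for all later stems $F$.

To see that $G$ is infinite, fix $x$. Consider a requirement whose functional outputs $\emptyset$ as soon as it finds an element of its oracle above $x$. It cannot be treated by a product step. Indeed, (S2) would give $g\in Q'$ and $y\in X'$ with $y>x$ and $g[\{y\}]^s\subseteq K'$, contradicting $(*)$. So it is treated by an extension step, and $G$ has an element above $x$.

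It follows that $G$ meets every requirement. Finally, every stem lies in the initial family $\mathcal A_K$. Hence $G\subseteq X_*$, and by compactness there is a single $f\in Q_*$ with $|f[G]^s|\le\ell$. This proves Proposition 4.1. ∎

## 5. The upper bounds in Theorem B

Put $\ell_s=p^{s-1}d_{s-1}$. Then $\ell_1=1$, and the Catalan recurrence gives
$$\ell_s=p\sum_{j=1}^{s-1}\ell_j\ell_{s-j}\quad(s\ge2),\qquad L_n=p^nd_n.$$

We prove B(2) by induction on the exponent $s=n+1$. Assume it for all smaller exponents. By dovetailing, build weak sets $Z=Z_0\le_TZ_1\le_T\cdots$ and infinite sets $X=X_0\supseteq X_1\supseteq\cdots$, with $X_i\le_TZ_i$, having the following property. For $1\le j<s$, every nonempty $\Pi^0_1(Z_i)$ class of colorings of $[\omega]^j$ has a member taking at most $\ell_j$ colors on some $X_{i'}$.

Let $\mathcal N$ be the ideal generated by the $Z_i$, and let
$$\mathcal U=\{Y\in\mathcal N:\exists i\ X_i\subseteq^*Y\}.$$
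This frame is $(j,\ell_j)$-thin for $1\le j<s$. Proposition 4.1 now gives B(2) in exponent $s$.

For B(1), use B(2) to build in the same way a frame that is $(j,\ell_j)$-thin for $1\le j\le n$, and apply Proposition 3.1. ∎

## 6. Lower bounds

The coloring below is a labelled variant of the largeness graphs of [4].

Fix an injection $h:\omega\to\omega$ and a coloring $g:[\omega]^2\to p$. For $x<y$, put
$$c(x,y)=\min\{h(t):x\le t<y\}.$$
Define the *type* of a nonempty finite set recursively. All singletons have the same type. For $E=\{x_0<\dots<x_r\}$ with $r\ge1$, let $j$ be the unique index minimizing $c(x_{j-1},x_j)$, and put
$$\operatorname{tp}(E)=\bigl(\operatorname{tp}\{x_0,\dots,x_{j-1}\},\ g(x_{j-1},x_j),\ \operatorname{tp}\{x_j,\dots,x_r\}\bigr).$$
The possible types of $(r+1)$-sets are the ordered full binary trees with $r$ internal nodes, each labelled by one of $p$ colors. There are $p^rd_r$ such trees.

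**Lemma 6.1.** *For each $p$ and each such tree $\tau$, $\mathsf{RCA}_0$ proves the following. If the range of $h$ does not exist, and $g$ takes all $p$ colors on every infinite set, then every infinite set has a subset of type $\tau$.*

*Proof.* Call $t$ a *true stage* if $h(t)<h(t')$ for all $t'>t$. For each $x$, the minimum of $h$ on $[x,\infty)$ exists by $\Sigma^0_1$ induction. It is attained at the first true stage $\ge x$.

Call $E$ *short* if $[\min E,\max E)$ contains no true stage. This is a $\Sigma^0_1$ property. If $E$ is short, $E<E'$, and $[\max E,\min E')$ contains a true stage, then the minimum of $h$ on $[\min E,\infty)$ is attained in that gap. Hence
$$\operatorname{tp}(E\cup E')=\bigl(\operatorname{tp}(E),\,g(\max E,\min E'),\,\operatorname{tp}(E')\bigr).\tag{5}$$

We use external induction on $\tau$. The singleton case is trivial, so let $\tau=(\tau_0,a,\tau_1)$.

First, every infinite set has a short subset of type $\tau_0$. Otherwise, the induction hypothesis lets us find in it, by recursion, sets $E_0<E_1<\cdots$ of type $\tau_0$, none of which is short. By $\Pi^0_1$ induction on $j$, we have $h(t)>j$ for all $t\ge\max E_j$. Then the range of $h$ exists, a contradiction.

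Now let $Y$ be infinite. Every unbounded $\Sigma^0_1$-definable set has an infinite subset. So there is an infinite $Y_1\subseteq Y$ each of whose elements is the maximum of a short subset of $Y$ of type $\tau_0$. Similarly, by the induction hypothesis, there is an infinite $Y_2\subseteq Y_1$ each of whose elements is the minimum of a subset of $Y_1$ of type $\tau_1$.

There are $x<y$ in $Y_2$ such that $g(x,y)=a$ and $[x,y)$ contains a true stage. If not, then for every finite $F\subseteq Y_2$, all sufficiently large $y\in Y_2$ would satisfy $g(x,y)\ne a$ for all $x\in F$. A greedy recursion would then give an infinite set omitting color $a$.

Choose a short $E\subseteq Y$ of type $\tau_0$ with maximum $x$, and $E'\subseteq Y$ of type $\tau_1$ with minimum $y$. By (5), $E\cup E'$ has type $\tau$. ∎

Suppose $\lim_yg(x,y)$ exists for every $x$. Then every nonempty finite $E$ has a *limit type*
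$$\operatorname{tp}^\infty(E)=\lim_y\operatorname{tp}(E\cup\{y\}),$$
because $c(\max E,y)$ is eventually constant.

**Corollary 6.2.** *Suppose these limits exist, and the hypotheses of Lemma 6.1 hold in a Turing ideal containing $g$ and $h$. Then for $r\ge1$, the $r$-subsets of any infinite $Y$ in the ideal realize all $p^rd_r$ limit types.*

*Proof.* If the limit type $\tau$ were omitted, a greedy construction computable in $Y\oplus g\oplus h$ would give an infinite subset of $Y$ omitting the type $\tau$. ∎

**Optimality in Theorem B.** Let $h$ be a computable injective enumeration of $\emptyset'$.

For $p=1$, let $g$ be constant, and let the target be the settling-time function of $\emptyset'$.

For $p\ge2$, take a $\Delta^0_2$ $1$-generic function $\alpha:\omega\to p$ and a computable $g$ with $\lim_yg(x,y)=\alpha(x)$. Each set $\{x:\alpha(x)\ne a\}$ is infinite and hyperimmune. Let target $a$ be its principal function $\mu_a$. If $g$ omits $a$ on an infinite set $Y$, then so does $\alpha$, and the principal function of $Y$ dominates $\mu_a$.

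In both cases $\emptyset$ is weak, $\emptyset'$ is not weak, and $g$ takes all $p$ colors on every infinite weak set. So for any infinite weak $G$, the hypotheses of Lemma 6.1 hold in the ideal of $G$-computable sets. Therefore the computable coloring $\operatorname{tp}$ takes $p^nd_n$ colors on $[G]^{n+1}$, and $\operatorname{tp}^\infty$ takes $p^nd_n$ colors on $[G]^n$. ∎

**Proof of Theorem C.** Work in $\mathsf{RCA}_0+\mathsf{RT}^{n+1}_{<\infty,\ell}$. If $\mathsf{ACA}_0$ holds, so do all the stated consequences. Otherwise, there is an injection $h$ whose range does not exist.

If $\ell<d_n$, Lemma 6.1 with one label contradicts $\mathsf{RT}^{n+1}_{<\infty,\ell}$. If $\ell<p^nd_n$, Lemma 6.1 applied to a counterexample $g$ to $\mathsf{RT}^2_{p,p-1}$ gives the same contradiction. This proves the implications.

For the converses, iterate B(2). Given $p$ targets for which $\emptyset$ is weak, we obtain a Turing ideal of weak sets satisfying $\mathsf{RT}^{n+1}_{<\infty,p^nd_n}$ for all $n$. With the single target (E3), the ideal contains no Martin-Löf random, so $\mathsf{WWKL}_0$ fails in it. With the targets $\mu_a$ above, the coloring $g$ witnesses that $\mathsf{RT}^2_{p,p-1}$ fails in it. ∎

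## 7. Proof of Theorem A

For the "if" directions, apply the Cholak–Patey theorem to a set coding a trace. For the converses, take $R$ as the only target.

**Part (3)** is B(1) with $p=1$ and $Z=\emptyset$.

**Part (2).** Suppose $R$ has no arithmetic trace, and let $\mathcal N$ be the ideal of arithmetic sets. Every nonempty class has an arithmetic member. By Jockusch [8], an arithmetic coloring has an infinite arithmetic homogeneous subset of any infinite arithmetic set. So, as in Section 5, a decreasing sequence of arithmetic sets generates a frame that is $(s,1)$-thin for all $s$. Proposition 3.1 applies with $L_n=2^{n-1}$.

**Part (1)** follows from the next proposition.

**Proposition 7.1.** *If $R$ has no hyperarithmetic trace, then every coloring $f$ of $[\omega]^n$ has an infinite homogeneous set that computes no trace of $R$.*

*Proof.* We use the following standard facts about the admissible set $\mathbb A=L_{\omega_1^{CK}}$; see [1]. Here $\Sigma_1$ means $\Sigma_1$ over $\mathbb A$.

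* The subsets of $\omega$ in $\mathbb A$ are the hyperarithmetic sets, and every element of $\mathbb A$ is countable in $\mathbb A$.
* A $\Sigma_1$ relation that is total on a set in $\mathbb A$ has a selection function in $\mathbb A$ on that set.
* The least fixed point of a positive $\Sigma$ inductive definition is $\Sigma_1$ (Gandy's theorem).

We first build an ultrafilter, in the spirit of Blass [2]. By $\Sigma_1$ recursion on $\alpha<\omega_1^{CK}$, let $X_\alpha\in\mathbb A$ be the $<_L$-least infinite set that is almost contained in every earlier $X_\beta$ and is cohesive for the subsets of $\omega$ in $L_\alpha$. Such a set exists by the first fact. The filter
$$\mathcal V_0=\{Y\subseteq\omega:\exists\alpha\ X_\alpha\subseteq^*Y\}$$
contains each hyperarithmetic set or its complement.

If a finite union of $\Sigma_1$ subsets of $\omega$ lies in $\mathcal V_0$, then one of them does. Indeed, selection refines them to a hyperarithmetic partition of a tail of some $X_\alpha$, and one piece of that partition lies in $\mathcal V_0$. Hence $\mathcal V_0$ extends to a nonprincipal ultrafilter $\mathcal V$ containing the complement of every $\Sigma_1$ set that is not in $\mathcal V_0$.

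A *$\mathcal V$-tree with stem $F$* is a tree $T$ of finite end-extensions of $F$, rooted at $F$, such that
$$\{y>E:E\cup\{y\}\in T\}\in\mathcal V\quad\text{for every }E\in T.$$

Put $f_n=f$, and for $j<n$ put $f_j(\sigma)=\lim_{y\to\mathcal V}f_{j+1}(\sigma\cup\{y\})$. Consider the finite sets $E$ such that $f_{|\sigma|}(\sigma)=f_0(\emptyset)$ for all $\sigma\subseteq E$ with $|\sigma|\le n$. They form a $\mathcal V$-tree with empty stem, all of whose paths are homogeneous for $f$. Stems can always be lengthened. So it suffices to shrink any $\mathcal V$-tree $T$, with stem $F$, so that all its paths meet a given requirement $\Phi$ with bound $b$ and no parameter.

Let $B$ be the least set of triples $(E,m,D)$, with $D\in\mathcal D^b_m$, such that $(E,m,D)\in B$ whenever
$$\Phi^E(m){\downarrow}=D\qquad\text{or}\qquad\{y>E:(E\cup\{y\},m,D)\in B\}\in\mathcal V_0.$$
By Gandy's theorem, $B$ is $\Sigma_1$.

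Suppose that for every $m$ there is $D$ with $(F,m,D)\in B$. Selection gives a hyperarithmetic sequence of such guesses $D_m$, and one of them is wrong. By induction on the stage at which a triple enters $B$, every $E\in T$ with $(E,m,D_m)\in B$ has an extension $E'\in T$ with $\Phi^{E'}(m){\downarrow}=D_m$. Apply this to $F$ and a wrong $D_m$, and restrict $T$ to the extensions of $E'$.

Otherwise, fix $m$ with $(F,m,D)\notin B$ for all $D$. Call $E$ *safe* if $(E,m,D)\notin B$ for all $D$. If $E$ is safe, each of the finitely many sets $\{y>E:(E\cup\{y\},m,D)\in B\}$ is $\Sigma_1$ and outside $\mathcal V_0$, hence outside $\mathcal V$. So $T$ has a $\mathcal V$-subtree with stem $F$ consisting of safe nodes. On all its paths, $\Phi(m)$ diverges. ∎

## 8. Proof of Theorem D

Take $R$ as the only target, and let $f:[\omega]^n\to k$ be the instance. If $R$ has no trace at all, any solution will do. Otherwise, let $A$ code a trace.

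We first enlarge $Z$ so that its jump is not weak. Consider the frame on the $Z$-computable sets generated by the cofinite sets and the computable sets
$$\Bigl\{y:y\equiv\sum_{i<j}A(i)2^i\pmod{2^j}\Bigr\}\qquad(j\in\omega).$$
Proposition 3.1, with exponent $0$, gives an infinite $G$ almost contained in each of these sets, such that $W=Z\oplus G$ is weak. Then $A\le_TG'$, so $W'$ is not weak.

Define types as in Section 6, with one label and with $h$ a $W$-computable injective enumeration of $W'$. Apply B(1) to the coloring $\rho\mapsto(f(\rho),\operatorname{tp}^\infty(\rho))$. We obtain an infinite $H$ on which this coloring takes at most $d_n$ values, with $W\oplus H$ weak. In particular $W'\not\le_TW\oplus H$. By Corollary 6.2, all $d_n$ limit types occur on $[H]^n$. Hence, on $[H]^n$, the color $f(\rho)$ is a function of $\operatorname{tp}^\infty(\rho)$.

With one label, the type of a finite set determines the type of the subset occupying any given positions. This follows by induction: a subset either lies on one side of the root split, or has its own root split across that same gap. Adjoining a large last point gives the same statement for limit types. Therefore the limit type of a finite subset of $H$ determines the whole pattern that $f$ induces on it.

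Now apply cone avoidance, or strong cone avoidance, to $f{\restriction}[H]^n$, transported to $\omega$ along the principal function of $H$. This instance is $W\oplus H$-computable when $f\le_TZ$. We obtain a solution $H_1\subseteq H$ with $W'\not\le_TW\oplus H\oplus H_1$.

By Corollary 6.2, $H_1$ realizes every limit type of every size. So every pattern that occurs in $H$ also occurs in $H_1$, and is therefore not forbidden. Thus $H$ is itself a solution, and $Z\oplus H$ is weak. ∎
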